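\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Concentration of Sums of Independent Random Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How concentrated can a sum of $n$ independent random vectors in a normed space be, if each has concentration at most $1/2$? In 1994 Leader and Radcliffe conjectured that the Littlewood--Offord bound $2^{-n}\binom{n}{\lfloor n/2\rfloor}$ still applies. We prove this for every $n$, by extending Spink's quasichain decompositions from the cube to products of graphs. We also answer a 1978 question of Jones, by showing that the analogous statement for concentration $1/k$ fails for every $k\ge4$.
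\end{abstract}

\section{Introduction}

The \textit{concentration} of a random vector $X$ in a normed space is the supremum of $\mathbb P(X\in U)$ over open sets $U$ of diameter at most $1$. We take spaces to be separable, so that sums of random vectors are measurable. Write $b_n=2^{-n}\binom{n}{\lfloor n/2\rfloor}$. Our main result was conjectured by Leader and Radcliffe \cite[Conjecture 13]{LR}.

\begin{thm}\label{main}
Let $X_1,\ldots,X_n$ be independent random vectors in a separable normed space, each of concentration at most $1/2$. Then $X_1+\ldots+X_n$ has concentration at most $b_n$.
\end{thm}

Equality holds when each $X_i$ is uniform on $\{0,v\}$ for one unit vector $v$.

The case of uniform two-point distributions is Kleitman's Littlewood--Offord theorem \cite{K}. Leader and Radcliffe proved Theorem \ref{main} on the real line, where every admissible distribution is a mixture of these. This is already false in the plane: take the vertices and the center of a unit equilateral triangle. Ju\v{s}kevi\v{c}ius and Kurauskas \cite{JK}, to whom this example is due, used perfect graphs to prove the theorem when all the $X_i$ lie within distance $1/8$ of a line. They deduced the bound $(1+o(1))b_n$ in each fixed finite-dimensional space, with an error depending on the space.

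Let $G_1,\ldots,G_n$ be graphs on finite non-empty sets $V_1,\ldots,V_n$. Suppose that each ordered edge $(u,v)$ of each $G_i$ comes with a linear order $\le_{uv}$ on every $V_j$ with $j\ne i$, and that $\le_{vu}$ is the reverse of $\le_{uv}$. Two points $x,y\in\prod V_i$ \textit{clash} if, for some $i$, the pair $x_iy_i$ is an edge of $G_i$ and $x_j\le_{x_iy_i}y_j$ for all $j\ne i$. Let $\alpha$ denote independence number. We will deduce Theorem \ref{main} from the following.

\begin{thm}\label{comb}
If $\alpha(G_i)\le|V_i|/2$ for all $i$, then every clash-free family $\F\subseteq\prod V_i$ has density at most $b_n$.
\end{thm}

When each $G_i$ is a single edge, this is the generalization of Sperner's theorem that Spink \cite[Theorem 3]{S} used to count local maxima of quadratic functions. His idea was to run Kleitman's induction on ``quasichains'', in which different pairs are compared in different orders. We show that a quasichain can be multiplied by a whole graph as well as by an edge. For this we use the Gallai--Milgram theorem \cite{GM}: the vertices of a digraph can be partitioned into at most $\alpha$ directed paths.

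In the last section we show that $1/2$ cannot be replaced by $1/k$ for any $k\ge4$, which answers a question of Jones \cite{J}. See \cite{B} for Hall's theorem and for background on symmetric chains.

\section{Proof}

We will use two operations that keep a family clash-free. One is deleting edges. The other is replacing a vertex by non-adjacent twins, consecutive in every order, and replacing $\F$ by its preimage. Note also that the \textit{slices} of $\F$, obtained by fixing some coordinates, are clash-free.

\subsection{Proof that Theorem \ref{comb} implies Theorem \ref{main}}

Let $U$ be open of diameter at most $1$. For small $\gamma>0$, let $U_\gamma$ be the set of points whose open $\gamma$-ball lies in $U$. These sets increase to $U$ as $\gamma\to0$, and $U_\gamma$ has diameter at most $1-2\gamma$. Partition the space into countably many Borel cells of diameter at most $\gamma/4n$, and choose a representative point in each.

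For each $i$, keep finitely many cells and give them rational weights, at most their probabilities under $X_i$, with total at least $1-\gamma$. Join two cells if their representatives are at distance at least $1-\gamma$. The union of an independent set of cells has diameter less than $1$, so its weight is at most $1/2$. Share the remaining weight equally between two new vertices joined to everything. This defines a weighted graph $G_i$.

For each edge $uv$ between cells, take a real functional of norm one with value $\|v-u\|$ at $v-u$, where we identify cells with their representatives. Let $\le_{uv}$ order cells by this functional. All remaining choices of order are arbitrary.

Let $\F$ consist of the tuples of kept cells whose product contains a tuple with sum in $U_\gamma$. The sums of their representatives form a set of diameter less than $1-\gamma$. The sums for two clashing points would be at distance at least $1-\gamma$, so $\F$ is clash-free. Replace each vertex by a number of twins proportional to its weight. Theorem \ref{comb} now gives $\mathbb P(\sum X_i\in U_\gamma)\le b_n+n\gamma$, and we let $\gamma\to0$. \qed

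\subsection{Setting up the proof of Theorem \ref{comb}}

We use induction on $n$, the case $n=1$ being clear. For even $n$ we have $b_n=b_{n-1}$, so we may simply fix one coordinate. Thus let $n=2r+1\ge3$, and put
\[
\kappa=\frac1{r+1}\binom{2r}{r},\qquad \omega=2^{-n}\kappa .
\]
Then $\binom nr=n\kappa$ and $b_{n-2}=b_{n-1}=b_n+\omega$.

We may assume that $V_i$ is the disjoint union of a set $Z_i$ of isolated vertices, of even size, and a set $R_i$ with a perfect matching $M_i$. To see this, choose an independent set $I$ in $G_i$, possibly empty, maximizing $|I|-|\Gamma(I)|$, where $\Gamma$ denotes neighborhood. By maximality and Hall's theorem, $\Gamma(I)$ can be matched into $I$. Delete all other edges meeting $I\cup\Gamma(I)$. With $H=G_i-I-\Gamma(I)$, the new independence number is $|I|+\alpha(H)\le\alpha(G_i)$.

By maximality again, $|\Gamma_H(A)|\ge|A|$ for every independent set $A$ in $H$. The same then holds for every set $A$, by considering the isolated vertices of $H[A]$. So some permutation of $H$ sends each vertex to a neighbor. Replacing every vertex of $G_i$ by two twins turns this permutation into a perfect matching, and gives the required form.

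We also write $R_i$ for the induced graph. Define
\[
\zeta_i=\frac{|Z_i|}{|V_i|}\le\frac12,\qquad \eps_i=\frac{|Z_i|}{|R_i|}=\frac{\zeta_i}{1-\zeta_i},
\]
and call $\eps_i$ the \textit{defect} of $G_i$. The hypothesis on $\alpha(G_i)$ says that
\begin{equation}\label{alpha}
\alpha(R_i)\le(1-\eps_i)|M_i|.
\end{equation}
Number the graphs so that $\eps_1\le\ldots\le\eps_n$. Let $L=\eps_3+\ldots+\eps_n$, and let $\sigma_k$ be the $k$th elementary symmetric function of the defects.

The slice over an isolated vertex can have density $b_n+\omega$, and we must recover this excess from \eqref{alpha}. Quasichains will do so when the defects are large. When they are small we will add a count of random chains.

\subsection{Quasichains}

We use a recursive special case of Spink's notion. Fix a non-empty set $I$ of coordinates. A subset of $\prod_{i\in I}V_i$ with at most one point is a \textit{quasichain}. A union $C_0\cup C_1$ of two quasichains is a quasichain if there is an ordered edge $(u,v)$ of some $G_i$, $i\in I$, such that all $x\in C_0$ and $y\in C_1$ satisfy
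\[
x_i=u,\qquad y_i=v,\qquad x_j\le_{uv}y_j\quad\text{for }j\in I\setminus\{i\}.
\]
Any two points of a quasichain clash. A quasichain with at least two points has such a splitting with both parts non-empty. We fix one, and call $(u,v)$ the \textit{root}.

The first lemma is the step used by Kleitman and Spink. In it and the next, $C$ is a quasichain of size $N$, and $k\notin I$.

\begin{lem}\label{edge}
If $N\ge1$ and $aa'$ is an edge of $G_k$, then $C\times\{a,a'\}$ can be partitioned into quasichains $C^+$ and $C^-$ of sizes $N+1$ and $N-1$, with $C^-\subseteq C\times\{a\}$.
\end{lem}
\begin{proof}
This is clear for $N=1$. Otherwise, reversing the root if necessary, we may assume $a\le_{uv}a'$. Apply induction to $C_0$, and take $C^+=C_0^+\cup(C_1\times\{a'\})$ and $C^-=C_0^-\cup(C_1\times\{a\})$.
\end{proof}

\begin{lem}\label{path}
Let $N\ge2$, and let $P=a_1\ldots a_t$, with $t\ge2$, be a path in $G_k$ that is increasing in the order of the root. There are two partitions of $C\times P$ into quasichains indexed by the vertices of $P$, such that the two quasichains indexed by an end vertex have sizes $N\pm1$, and the two indexed by an inner vertex have sizes $N\pm2$.
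\end{lem}
\begin{proof}
Color the edges of $P$ alternately $0$ and $1$. The two ways of doing this will give the two partitions.

If $a_\ell a_{\ell+1}$ has color $0$, split $C_0\times\{a_\ell,a_{\ell+1}\}$ by Lemma \ref{edge}, with the small piece over $a_\ell$. Give the small piece to $a_\ell$ and the large piece to $a_{\ell+1}$. If it has color $1$, split $C_1\times\{a_\ell,a_{\ell+1}\}$ with the small piece over $a_{\ell+1}$. Give the large piece to $a_\ell$ and the small piece to $a_{\ell+1}$. If $a_\ell$ meets no edge of color $c$, give it $C_c\times\{a_\ell\}$.

Each $a_\ell$ now has one piece of $C_0\times\{a_1,\ldots,a_\ell\}$ and one piece of $C_1\times\{a_\ell,\ldots,a_t\}$. Their union is a quasichain, by means of the root of $C$. An inner vertex receives two large pieces in one coloring and two small pieces in the other. An end vertex receives one unsplit piece, together with a large piece in one coloring and a small piece in the other.
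\end{proof}

Let $B_d(N)$ be the sum of the $N$ largest of the numbers $2^{-d}\binom di$, padded with zeros. It is concave in $N\ge0$, and for $N\ge1$ we have $B_{d+1}(N)=\frac12(B_d(N-1)+B_d(N+1))$. Put $c_d(0)=0$ and
\[
c_d(N)=2B_d(N)-B_d(N-1)-B_d(N+1)\qquad(N\ge1).
\]
Then $c_d$ obeys the same recursion, so $2^dc_d(N)$ counts the $\pm1$ walks of length $d$ from $N$ to $1$ that stay positive. Thus $c_d(N)=0$ for $N\equiv d\pmod2$, and otherwise
\[
c_d(N)=2^{-d}\frac{N}{d+1}\binom{d+1}{(d+1-N)/2}.
\]

List the $d$ coordinates outside $I$ in some order, and for each choose either the graph $G_k$ or the graph $R_k$. Let $\mu(C)$ be the sum, over $x\in C$, of the density of the slice of $\F$ at $x$ in the product of these $d$ graphs.

Suppose that $N\ge2$. Direct the first graph in the list by the order of the root, and partition it into paths by the Gallai--Milgram theorem. Let $p$ be the proportion of its vertices that form one-vertex paths, and $q$ the proportion that are inner vertices of paths. The number of paths is $(1+p-q)/2$ times the number of vertices, so
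\begin{equation}\label{pq}
q\ge p\ge\zeta_k\ \text{ for }G_k,\qquad q\ge p+\eps_k\ \text{ for }R_k.
\end{equation}
By Lemma \ref{path}, $\mu(C)=\E\mu(C')$ for a random quasichain $C'$ with one more coordinate, where
\begin{equation}\label{step}
|C'|-N=\begin{cases}0&\text{with probability }p,\\ \pm1&\text{with probability }(1-p-q)/2\text{ each},\\ \pm2&\text{with probability }q/2\text{ each}.\end{cases}
\end{equation}

\begin{lem}\label{mass}
We have $\mu(C)\le B_d(N)$.
\end{lem}
\begin{proof}
This is clear for $d=0$ or $N=0$. For $N=1$ it is Theorem \ref{comb} for $d<n$ graphs. For $N\ge2$ we use induction on $d$. Let $m_t=\frac12(B_{d-1}(N-t)+B_{d-1}(N+t))$. Concavity gives $m_2\le m_1$ and $m_0+m_2\le2m_1$. Since $q\ge p$, it follows from \eqref{step} that
\[
\mu(C)\le pm_0+(1-p-q)m_1+qm_2\le m_1=B_d(N).\qedhere
\]
\end{proof}

For $N\not\equiv d\pmod2$ we can do better. Say that $(d,N)$ has \textit{saving} $s\ge0$ if every quasichain of size $N$, followed by the last $d$ graphs of the list, satisfies $\mu(C)\le B_d(N)-s\,c_d(N)$. When $c_d(N)=0$, every saving is valid.

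\begin{lem}\label{save}
Suppose that $c_d(N)>0$, and that the first of the last $d$ graphs is $G_k$ or $R_k$. Given savings for $(d-1,N\pm1)$, let $\bar s$ be their mean with weights proportional to $c_{d-1}(N\pm1)$. Then $(d,N)$ has saving $s$ as follows.
\begin{center}
\begin{tabular}{l|ll}
& for $G_k$ & for $R_k$\\ \hline
$N=1$ & $s=(1-\zeta_k)\bar s$ & $s=\bar s$\\
$N\ge2$ and $\bar s\le1/2$ & $1-2s=(1-2\zeta_k)(1-2\bar s)$ & $1-s=(1-\eps_k)(1-\bar s)$\\
$N=2$ and $d=1$ & $s=2\zeta_k$ & $s=2\eps_k$
\end{tabular}
\end{center}
\end{lem}
\begin{proof}
Since $c_{d-1}(N)=0$, we have $B_{d-1}(N)=B_d(N)$. For $N=1$, the product of $C$ with an edge of $M_k$ is a quasichain of size $2$. Using Lemma \ref{mass} over the isolated vertices gives the first row.

For $N\ge2$, in the notation above, $m_0=m_1=B_d(N)$ and $m_2=B_d(N)-c_d(N)$. So \eqref{step} saves at least $q+(1-p-q)\bar s$. By \eqref{pq} and $\bar s\le1/2$, this is at least $\bar s+\zeta_k(1-2\bar s)$ for $G_k$, and at least $\bar s+\eps_k(1-\bar s)$ for $R_k$.

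In the last row, the two slices are disjoint independent sets. By \eqref{alpha} they cover a proportion at most $1-\zeta_k$ of $V_k$, and at most $1-\eps_k$ of $R_k$. Finally, $B_1(2)=1$ and $c_1(2)=1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{comb} for large defects}

Here we assume that $n\ge5$, and that $L>2/5$ or $\eps_n>1/7$. Consider the list
\[
G_4,G_3,\ G_6,G_5,\ \ldots,\ G_{n-1},G_{n-2},\ G_n.
\]
Working backwards, we find a saving $s=(1-\rho)/2$ valid for all even sizes $N$ at once. For $G_n$ alone we can take $\rho=\max(1-4\zeta_n,0)$.

Putting $G_k$ in front changes $\rho$ to $(1-2\zeta_k)\rho$ for odd sizes $N\ge3$, and to the larger value $\zeta_k+(1-\zeta_k)\rho$ for $N=1$. When we then put $G_{k+1}$ in front, the size $1$ arises only from $N=2$. Its weight in $\bar s$ is a ratio of consecutive Catalan numbers, and is at most $1/2$. So the pair $G_{k+1},G_k$ changes $\rho$ to
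\begin{equation}\label{pair}
(1-2\zeta_{k+1})\Big(\rho+\tfrac12\zeta_k(1-3\rho)\Big).
\end{equation}

Let $\rho$ and $s$ now have their final values, and put $G_2$ in front of the list. Write $c=c_{n-2}$. By \eqref{pq}, \eqref{step} and the proof of Lemma \ref{mass}, each edge of $M_1$, as a quasichain of size $2$, has
\[
\mu\le2b_n-\zeta_2s\big(c(2)+c(4)/2\big).
\]
By Lemma \ref{save}, each vertex of $Z_1$ has $\mu\le b_n+\omega-(1-\zeta_2)s\,c(2)/2$. Thus $\F$ has density at most
\[
b_n+\zeta_1\omega-s\Big[(1-\zeta_1)\zeta_2\Big(\frac{c(2)}2+\frac{c(4)}4\Big)+\zeta_1(1-\zeta_2)\frac{c(2)}2\Big].
\]
The bracket is increasing in $\zeta_2$, so it is at least $\zeta_1(1-\zeta_1)(c(2)+c(4)/4)$. As $c(2)=4\omega$ and $c(4)=8\omega(n-3)/(n+3)$, it suffices to prove that
\begin{equation}\label{goal}
(1-\zeta_1)(1-\rho)\ge\lambda,\qquad\text{where }\lambda=\frac13+\frac2{3(n+1)}\le\frac49.
\end{equation}
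Observe that if $t\ge1/3$ and $\rho\le t$, then \eqref{pair} is at most $(1-2\zeta_1)t$. There are three cases.

\begin{enumerate}
\item Suppose that $\zeta_1\ge1/9$. Then $\rho\le5/9$ initially, so $\rho\le\frac59(1-2\zeta_1)$ finally. The left side of \eqref{goal} is at least $(4+6\zeta_1-10\zeta_1^2)/9\ge4/9$.

\item Suppose that $\zeta_1<1/9$, and that $\rho\le1/2$ initially or after some pair. Then $\rho\le1/2$ finally, and \eqref{goal} holds.

\item Suppose that $\rho>1/2$ throughout. Then $\eps_n<1/7$, so $L>2/5$. Initially $\rho\le\exp(-4\eps_n)$, and each pair multiplies $\rho$ by at most
\[
(1-2\zeta_{k+1})(1-\zeta_k/2)\le\exp(-2\eps_{k+1}-0.4\eps_k)\le\exp(-1.2(\eps_k+\eps_{k+1})).
\]
So finally $\rho\le\exp(-1.2L-2.8\eps_n)\le0.62(1-2.24\eps_n)$. Since $\eps_n\ge0.4/(n-2)$, we get
\[
1-\rho\ge0.38+1.38\eps_n\ge0.38+\frac{0.37}{n-2}+0.45\eps_n\ge\lambda(1+\eps_1).
\]
Here $\lambda\le0.38+0.37/(n-2)$ is checked directly for $n=5$, and for $n\ge7$ it follows from $\lambda\le\frac13+\frac{0.37}{n+1}+\frac{0.3}8$. As $1+\eps_1=1/(1-\zeta_1)$, this is \eqref{goal}. \qed
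\end{enumerate}

\subsection{Counting in cubes}

A \textit{cube} is a product of edges $e_i\in M_i$, over some set of coordinates. Label the ends of each $e_i$ by $0$ and $1$. For $i\ne j$, put $\tau_{ij}=1$ if the order of $e_i$, directed from $0$ to $1$, puts the $0$-end of $e_j$ first. Otherwise put $\tau_{ij}=-1$.

The cube is \textit{coherent} if some labeling makes every $\tau_{ij}=1$. Equivalently, $\tau_{ij}=\tau_{ji}$ and $\tau_{ij}\tau_{jk}\tau_{ki}=1$ for all distinct indices. Such a labeling is unique up to complementing all labels, and in it any two comparable points clash.

By Lemma \ref{edge}, any cube $Q'$ of dimension $d$ can be partitioned into quasichains $C$ with the same sizes as in a symmetric chain decomposition. If $K$ is a set of $N$ pairwise clashing points in other coordinates, then a clash-free family has at most $\min(N,|C|)$ points in $K\times C$. Hence
\begin{equation}\label{clique}
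\text{a clash-free family has at most }2^dB_d(N)\text{ points in }K\times Q'.
\end{equation}

The next lemma is a variant of the argument in \cite[Section 3]{S}.

\begin{lem}\label{incoh}
A clash-free family in an incoherent cube of dimension $2r$ has at most $\binom{2r}r-\kappa$ points.
\end{lem}
\begin{proof}
Write $\beta_t=\binom d{\lfloor d/2\rfloor-t}$. If some $\tau_{ij}\ne\tau_{ji}$, then the four points of $e_i\times e_j$ clash pairwise. With $d=2r-2$, the bound \eqref{clique} is $\beta_0+2\beta_1+\beta_2$. This suffices, as $\binom{2r}r=2\beta_0+2\beta_1$ and $\kappa=\beta_0-\beta_2$.

Otherwise we can label some three edges so that all signs between them are $-1$. Then the six points of their product other than $000$ and $111$ clash pairwise. With $d=2r-3$, apply \eqref{clique} to these six points and to each of the other two. The total is $4\beta_0+2\beta_1+2\beta_2$. This suffices, as $\binom{2r}r=6\beta_0+2\beta_1$ and $\kappa=2\beta_0-\beta_1-\beta_2$.
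\end{proof}

Now choose $e_i\in M_i$ uniformly and independently. Let $Q=\prod_ie_i$ and $Q_j=\prod_{i\ne j}e_i$, and let $\varphi_j$ be the probability that $Q_j$ is incoherent. Put
\[
D=\frac{n\kappa-|\F\cap Q|}{\kappa},
\]
which is non-negative by \eqref{clique}.

\begin{lem}\label{deficit}
We have $\E D\ge\sum_j\eps_j(1-\varphi_j)-\eta$, where $\eta=\sigma_2$ if $n=3$, and $\eta=\sigma_3+2\sum_{k\ge4}\sigma_k$ if $n\ge5$.
\end{lem}
\begin{proof}
Call $e\in M_j$ \textit{empty} at $y\in Q_j$ if $\F$ misses $\{y\}\times e$. Given an ordered edge $(u,v)$ in another coordinate, list $M_j$ according to the earlier ends of its edges under $\le_{uv}$. Call the last $\eps_j|M_j|=|Z_j|/2$ edges \textit{late} for $(u,v)$.

Fix a coherent $Q_j$ and a maximal chain in it, with middle point $y$. Removing $y$ leaves two halves. To each half associate the ordered edge $(u,v)$ traversed in the last step from that half to $y$. Say that $(x,a)\in\F$ \textit{blocks} $e\in M_j$ if
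\begin{itemize}
\item $x$ lies in one of the halves, with associated edge $(u,v)$,
\item $a$ is the earlier end of $e$ under $\le_{uv}$, and
\item $e$ is not late for $(u,v)$.
\end{itemize}
Such a point clashes with $(y',a')$ whenever $a\le_{uv}a'$ and $y'$ is $y$ or lies in the other half. So a blocked edge is empty at $y$, and it is blocked by only one point.

We claim that a proportion at least $\eps_j$ of $M_j$ is empty at $y$ and not blocked. If no edge is blocked, this follows from \eqref{alpha}, as the slice at $y$ is independent. Otherwise take a blocking point $(x,a)$, and consider the edges that are late for its $(u,v)$. Both their ends come after $a$, so they are empty at $y$ and are not blocked from the other half. Being late, they are not blocked from the half containing $x$. This proves the claim.

For a uniformly random maximal chain in $Q_j$, let $T_j$ be the probability that $e_j$ is empty at its middle point, and $A_j$ the probability that $e_j$ is blocked. Put $T_j=A_j=0$ if $Q_j$ is incoherent. The claim gives $\E(T_j-A_j)\ge\eps_j(1-\varphi_j)$. So it is enough to prove that $\E\Delta\le\eta$, where
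\[
\Delta=\sum_j(T_j-A_j)-D.
\]

\smallskip\noindent\textit{Cubes with at most two coherent $Q_j$.}
We show that $\sum T_j\le D$, so that $\Delta\le0$. This is clear if no $Q_j$ is coherent.

If only $Q_j$ is coherent, take a symmetric chain decomposition of it and permute the coordinates randomly. Each chain $K$ contributes at most $\min(|K|,2)$ points of $\F$ in $K\times e_j$, and these bounds sum to $n\kappa$. There are $\kappa$ one-point chains, each uniform on the middle layer, and such a chain contributes nothing if $e_j$ is empty there. Hence $D\ge T_j$.

If two are coherent, we may suppose in this paragraph that they are $Q_1$ and $Q_n$. Label $Q$ so that all signs are $1$, except perhaps $\tau_{1n}$ and $\tau_{n1}$. Then comparable points clash unless they differ in exactly the coordinates $1$ and $n$. Take the bracketing decomposition of Greene and Kleitman \cite{GK}, in which a chain consists of the words with a given set of matched pairs of brackets. Two points of a chain can differ in exactly these coordinates only if the $n-2$ positions between them are all matched. This is impossible, as $n$ is odd, so each chain meets $\F$ at most once. Among the chains are $\kappa$ edges in direction $1$ and $\kappa$ edges in direction $n$, one of each for every fully matched word in the other positions. Permute the coordinates $2,\ldots,n-1$ randomly, and complement all labels with probability $1/2$. These words become uniform on the middle layers of $Q_1$ and $Q_n$, so $D\ge T_1+T_n$.

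\smallskip\noindent\textit{The remaining cubes when $n=3$.}
Here all three squares $Q_j$ are coherent. For $x\in Q$, let $\nu(x)$ be the number of its three projections that lie in middle layers. Then
\[
\sum_jT_j-D=\sum_{x\in\F\cap Q}\big(1-\nu(x)/2\big).
\]
Let $x_i'$ be the other end of $e_i$. Call $x$ \textit{$i$-extreme} if its other two coordinates are the earlier ends of their edges under $\le_{x_ix_i'}$. Equivalently, neither projection involving $i$ is in a middle layer. So a point with $\nu=1$ is $i$-extreme for one $i$, and a point with $\nu=0$ for all three.

Let $x\in\F$ be $i$-extreme and let $k\ne i$. Unless $e_k$ is late for $(x_i,x_i')$, the point $x$ blocks $e_k$ for the chain of $Q_k$ that leaves the projection of $x$ in direction $i$. This contributes $1/2$ to $A_k$, and all these contributions are distinct. Each end of $e_i$ belongs to just one $i$-extreme point. Thus $\Delta$ is at most half the number of directed versions of $e_1,e_2,e_3$ for which both other edges are late. The expectation of this bound is $\sigma_2$.

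\smallskip\noindent\textit{The remaining cubes when $n\ge5$.}
If three of the $Q_j$ are coherent, then so is $Q$. Indeed, every pair of coordinates and every triple but one lies in one of the three. The sign product of the exceptional triple is the product of those of the three triples formed with a fourth index.

Choosing $j$ and a maximal chain of $Q_j$ uniformly amounts to choosing a uniform maximal chain of $Q$, with middle step in direction $j$. We now count as in Lubell's proof of Sperner's theorem \cite{Lu}. Let $x$ have level $r-h$, where $1\le h\le r$, and let $J$ be its set of $a=r+h+1$ zero coordinates. Let $f(x)$ be the proportion of ordered pairs $(i,j)$ of distinct elements of $J$ that are \textit{late}, meaning that $e_j$ is late for $e_i$ directed from $0$ to $1$.

If $x\in\F$, then it contributes $n/\binom nr$ to $\sum T_j-D$, and $n(1-f(x))/\binom n{r-h}$ to $\sum A_j$. Points of the two middle levels contribute nothing to either, and higher points are covered by complementing the labels. Since $\binom n{r-h}/\binom nr\le r/a$, we obtain
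\begin{equation}\label{off}
\Delta\le n\sum_{\text{two labelings}}\ \sum_{h=1}^r\ \operatorname*{mean}_{|x|=r-h}\Big(f(x)-\frac{h+1}a\Big)^+.
\end{equation}

Put $J$ in a random cyclic order, and let $Y$ be the number of its $a$ consecutive pairs that are late. Then $f(x)$ is the mean of $Y/a$. By convexity, the positive part in \eqref{off} is at most the mean of $\frac1a\binom Y{h+2}$.

Fix $J$, the cyclic order, and $h+2$ of its consecutive pairs. As $r\ge2$, we have $h+2<a$, so some $i_0\in J$ is not the second member of a chosen pair. Label $e_{i_0}$ in either way, and label all other edges so that $\tau_{i_0i}=1$. This makes sense for every cube, and for coherent cubes it gives the two labelings in \eqref{off}. Expose the edges in cyclic order, starting from $i_0$. Each chosen pair $(i,j)$ is then late with conditional probability $\eps_j$, so all are late with probability $\prod\eps_j$. Averaging over $J$, the expected contribution of $h$ to \eqref{off} is at most
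\[
\frac{2n}a\,\frac{\binom a{h+2}}{\binom n{h+2}}\,\sigma_{h+2}
=2\,\frac{\binom{r+h}{h+1}}{\binom{2r}{h+1}}\,\sigma_{h+2}.
\]
The coefficient is always at most $2$, and for $h=1$ it is $(r+1)/(2r-1)\le1$. Hence $\E\Delta\le\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{comb} for small defects}

It remains to treat $n=3$, and $n\ge5$ with $L\le2/5$ and $\eps_n\le1/7$. For $S\subseteq[n]$, let $\Phi_S$ be the density of $\F$ in $\prod_{i\in S}Z_i\times\prod_{i\notin S}R_i$, taken to be $0$ if this product is empty. With $\eps_S=\prod_{i\in S}\eps_i$, we must show that
\[
\Xi=\frac1\omega\sum_S\eps_S(\Phi_S-b_n)\le0.
\]

We have $\Phi_\emptyset=b_n-\omega\E D$. Let $s_j$ be a saving for $(n-1,1)$, for some listing of the graphs $R_k$ with $k\ne j$. Lemma \ref{incoh} gives $\Phi_{\{j\}}\le b_{n-1}-2\omega\varphi_j$. Since $c_{n-1}(1)=2\omega$, we also have $\Phi_{\{j\}}\le b_{n-1}-2\omega s_j$. Averaging these two bounds,
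\[
\Phi_{\{j\}}\le b_n+\omega(1-\varphi_j-s_j).
\]
The terms $\eps_j(1-\varphi_j)$ now cancel against those in Lemma \ref{deficit}, leaving
\begin{equation}\label{total}
\Xi\le\eta-\sum_j\eps_js_j+\frac1\omega\sum_{|S|\ge2}\eps_S(\Phi_S-b_n).
\end{equation}

Suppose that $n=3$, so that $\omega=1/8$. List last the graph with the larger defect. By Lemma \ref{save} we may take $s_j=2\max_{k\ne j}\eps_k$, so $\sum\eps_js_j\ge2\sigma_2$. By \eqref{alpha}, $\Phi_{\{i,j\}}\le(1-\eps_k)/2$, where $k$ is the third index. Also $\Phi_{[3]}\le1$. So the last term of \eqref{total} is at most $\sigma_2-7\sigma_3$, and $\Xi\le0$.

Now let $n\ge5$. Group the sets $S$ with $|S|\ge2$ by their two smallest elements. Each group describes a product of two sets $Z_i$ and $n-2$ graphs of the form $R_k$ or $G_k$. By induction, $\F$ has density at most $b_{n-2}=b_n+\omega$ there. So the last term of \eqref{total} is at most $\sum_{k\ge2}\sigma_k$.

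To find $s_j$, list the other graphs as $R_{\pi(1)},\ldots,R_{\pi(2r)}$ and iterate Lemma \ref{save}. The weights in that lemma are the transition probabilities of a uniformly random positive walk of length $2r$ from $1$ to $1$. We obtain
\[
1-s_j=\E\prod_{t=1}^{2r}\big(1-g_t\eps_{\pi(t)}\big),
\]
where $g_{2r}=2$, $g_t=0$ if the walk is at $1$ just before step $t$, and $g_t=1$ otherwise. The condition $\bar s\le1/2$ holds at every step. Indeed, any $n-2$ defects sum to at most $2/5$, so with $\eps=\eps_{\pi(2r)}\le1/7$ we have $1-\bar s\ge(1-2\eps)(3/5+\eps)\ge26/49$.

By the Catalan recurrence, the expected number of $t$ with $g_t=0$ is $3r/(r+2)$. Hence
\[
\frac1{2r}\,\E\sum_tg_t=1-\frac{r-1}{r(r+2)}\ge\frac{13}{15}.
\]
Also $\sum_{t<t'}g_tg_{t'}\le\binom{2r}2$, because $g_1=0$. Use the inequality $1-\prod(1-y_t)\ge\sum y_t-\sum_{t<t'}y_ty_{t'}$, and average over $\pi$. For some listing, we get
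\[
s_j\ge\frac{13}{15}\sum_{k\ne j}\eps_k-\sum_{\substack{k<l\\k,l\ne j}}\eps_k\eps_l .
\]
Thus $\sum\eps_js_j\ge\frac{26}{15}\sigma_2-3\sigma_3$.

For $k\ge3$ we have $k\sigma_k\le L\sigma_{k-1}$. So $\sigma_3\le\frac2{15}\sigma_2$ and $\sum_{k\ge4}\sigma_k\le\sigma_3/9$. Substituting in \eqref{total},
\[
\Xi\le-\frac{11}{15}\sigma_2+5\sigma_3+3\sum_{k\ge4}\sigma_k\le\Big(-\frac{11}{15}+\frac{32}{45}\Big)\sigma_2\le0.
\]
This completes the proof of Theorem \ref{comb}, and so of Theorem \ref{main}. \qed

\section{Analysis of smaller concentrations}

Let each $X_i$ be uniform on $k$ points of a Banach space, at pairwise distances at least $1$. Jones \cite[Question 1]{J} asked whether, for $k\ge4$, the sum is at most as concentrated as a sum of independent uniform variables on $\{1,\ldots,k\}$. This holds on the real line \cite{LR}, and asymptotically in each finite-dimensional space \cite{JK}. For three summands the proposed bound is $\lceil3k^2/4\rceil/k^3$. We show that the freedom to use a different order for each edge allows more than this.

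Let $p\ge5$ be prime, and consider the solutions of $x+y+z=t$ in $\mathbb Z_p$. A slice is a perfect matching in the complete bipartite graph on the other two coordinates, and two parallel slices together form one Hamilton cycle. We first find a set $A\subseteq\mathbb Z_p$ of size $k$, and a family $\F\subseteq A^3$ of at least $3k^2/4+1$ solutions, in which any two parallel slices form a forest.

For $k=5$ or $7$, take $p=k$ and $t=0$, and delete the solutions $(x,x,-2x)$ with $x\ne0$. This breaks every cycle and leaves $k^2-k+1$ solutions, which is enough.

For every other $k\ge4$ there is a prime $p=k+q$ with $1\le q\le k/2-1$. For $k<25$ this is checked by inspection, and for $k\ge25$ there is a prime between $k$ and $6k/5$ by Nagura's theorem \cite{N}. Let $A$ be the complement of an interval $W$ of $q$ residues, and choose $t\notin W+W+W$. Restricting to $A$ breaks every cycle. By inclusion--exclusion, the number of solutions in $A^3$ is
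\[
p^2-3pq+3q^2=\frac{3k^2}4+\Big(\frac k2-q\Big)^2\ge\frac{3k^2}4+1.
\]

We now construct three sets of vectors $A_1,A_2,A_3$, each indexed by $A$. There is one coordinate for each $i$ and each pair $\{u,v\}\subseteq A$. As the slices $x_i=u$ and $x_i=v$ form a forest, there are real functions $g,h$ on $A$ with $g(y)+h(z)=1$ on the first slice and $g(y)+h(z)=-1$ on the second. In this coordinate, give the vectors of $A_i$ the value $-1/2$ at $u$, the value $1/2$ at $v$, and $0$ elsewhere. Give the other two sets the values $\delta g$ and $\delta h$.

Distinct vectors of $A_i$ are at distance at least $1$ in the supremum norm. If $\delta>0$ is small, every triple in $\F$ has a sum of norm less than $1/2$. This proves our last result.

\begin{thm}
For every $k\ge4$ there are three $k$-point sets in $\ell_\infty^{3\binom k2}$, each with pairwise distances at least $1$, such that more than $\lceil3k^2/4\rceil$ of the $k^3$ sums lie in one open ball of diameter $1$.
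\end{thm}

For $k=4$ we get $13$ sums, against the proposed $12$. The theorem also disproves \cite[Conjecture 2.5]{JK} for concentrations that are reciprocals of integers, a case left open there. We do not know whether the analogue of Theorem \ref{main} holds for concentration $1/3$.

\begin{thebibliography}{10}
\bibitem{B} B. Bollob\'as, \textit{Combinatorics}, Cambridge University Press, 1986.
\bibitem{GM} T. Gallai and A. N. Milgram, Verallgemeinerung eines graphentheoretischen Satzes von R\'edei, \textit{Acta Sci. Math. (Szeged)} 21 (1960), 181--186.
\bibitem{GK} C. Greene and D. J. Kleitman, Strong versions of Sperner's theorem, \textit{J. Combin. Theory Ser. A} 20 (1976), 80--88.
\bibitem{J} L. Jones, On the distribution of sums of vectors, \textit{SIAM J. Appl. Math.} 34 (1978), 1--6.
\bibitem{JK} T. Ju\v{s}kevi\v{c}ius and V. Kurauskas, Anticoncentration of random vectors via the strong perfect graph theorem, arXiv:2306.11904.
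\bibitem{K} D. J. Kleitman, On a lemma of Littlewood and Offord on the distributions of linear combinations of vectors, \textit{Adv. Math.} 5 (1970), 155--157.
\bibitem{LR} I. Leader and A. J. Radcliffe, Littlewood--Offord inequalities for random variables, \textit{SIAM J. Discrete Math.} 7 (1994), 90--101.
\bibitem{Lu} D. Lubell, A short proof of Sperner's lemma, \textit{J. Combin. Theory} 1 (1966), 299.
\bibitem{N} J. Nagura, On the interval containing at least one prime number, \textit{Proc. Japan Acad.} 28 (1952), 177--181.
\bibitem{S} H. Spink, Local maxima of quadratic Boolean functions, arXiv preprint, October 2013.
\end{thebibliography}

\end{document}
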